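\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\tilde\Omega_n}
\newcommand{\Fib}{\mathrm{Fib}}

\title{Solid angle series with a prescribed rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fitisone and Zhou showed that a simplicial cone in $\R^n$ is a signed sum of at most $(n-1)!$ cones on which the Aomoto--Ribando series for the solid angle converges. The convergence may be arbitrarily slow. We show that any geometric rate $\rho\in(0,1)$ can be prescribed, independently of the cone, using at most $n!\,(c/\rho)^{n-1}$ cones, where $c$ is an absolute constant. Both the factor $n!$ and the exponent $n-1$ are necessary. The least number of cones for which some uniform rate is possible is exactly $n!$, and it is attained by tridiagonal cones. Even convergence alone requires at least $n!/1.62^n$ cones in the worst case, so the bound of Fitisone and Zhou is optimal up to an exponential factor.
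\end{abstract}
\maketitle

\section{Introduction}

The normalized solid angle of a polyhedral cone $C\subseteq\R^n$ is the proportion of the unit sphere that it covers:
\[
\Om(C)=\pi^{-n/2}\int_C \exp(-\|x\|^2)\,dx .
\]
There are elementary formulas for $n\le3$, and low-dimensional integral formulas for special families of cones \cite{KS,Schange}. For general cones there is a power series. By triangulation it suffices to consider \emph{simplicial} cones, by which we mean cones generated by a basis of $\R^n$. We assume $n\ge2$. We write $[n]=\{1,\dots,n\}$, and $[C]$ for the indicator function of $C$.

\begin{definition}
Let $C$ be a simplicial cone with unit generators $v_1,\dots,v_n$. Its \emph{associated matrix} $M_n(C)$ has diagonal entries $1$ and off-diagonal entries $-|v_i\cdot v_j|$. Its \emph{rate} is
\[
r(C)=1-\lambda_{\min}(M_n(C)).
\]
Equivalently, $r(C)$ is the spectral norm of the nonnegative matrix $I-M_n(C)$.
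\end{definition}

Let $V$ be the matrix with columns $v_i$. Substituting $Vx$ for $x$ in the integral and expanding the off-diagonal part of the exponential gives the following series, in which $a_{ji}=a_{ij}$.

\begin{theorem}[Aomoto \cite{Aomoto}, Ribando \cite{Ribando}]
The series
\begin{equation}\label{eq:series}
\frac{|\det V|}{(4\pi)^{n/2}}\sum_{a\in\mathbb N^{\binom n2}}\ \prod_{i<j}\frac{(-2\,v_i\cdot v_j)^{a_{ij}}}{a_{ij}!}\ \prod_{i=1}^n\Gamma\Big(\frac{1+\sum_{j\ne i}a_{ij}}2\Big)
\end{equation}
converges absolutely to $\Om(C)$ if and only if $r(C)<1$.
\end{theorem}

Cones with $r(C)\ge1$ must therefore be decomposed first.

\begin{definition}
A \emph{decomposition} of $C$ into $N$ simplicial cones is a relation
\begin{equation}\label{eq:decomp}
[C]\equiv\sum_{i=1}^N s_i[C_i],\qquad s_i\in\{\pm1\},
\end{equation}
modulo indicator functions of lower-dimensional cones. It implies $\Om(C)=\sum s_i\Om(C_i)$. For $0<\rho<1$, let $N(n,\rho)$ be the least $N$ such that every simplicial cone in $\R^n$ has a decomposition into at most $N$ cones of rate at most $\rho$. Define $N(n)$ in the same way, using cones of rate less than $1$.
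\end{definition}

The main result of Fitisone and Zhou \cite[Theorem 3.3, Corollaries 3.4 and 4.3]{FZ} is that $N(n)\le(n-1)!$, and that the pieces may be given tridiagonal associated matrices. A related reduction for Gaussian orthant probabilities is due to Miwa, Hayter and Kuriki \cite{MHK}. Fitisone and Zhou also show that the truncation error of a tridiagonal piece eventually decays geometrically, with any ratio larger than $r(C_i)$ \cite[Theorem 4.9]{FZ}.

Two issues remain. First, the rates of the pieces depend on $C$ and can be arbitrarily close to $1$, where the series converges slowly. The results of \cite{FZ} do not show that $N(n,\rho)$ is finite for any $\rho$. Second, the number of pieces is factorial. Fampa and Lee \cite{FL} give this as a reason for not using the method, and one would like to know whether it can be avoided.

Our main theorem resolves the first issue.

\begin{theorem}\label{thm:main}
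There are absolute constants $c_0,c_1>0$ such that, for all $n\ge2$ and $0<\rho<1$,
\[
n!\,\max\Big\{1,\frac{c_0}{\ell\rho}\Big\}^{n-1}\le N(n,\rho)\le n!\,\Big(\frac{c_1}{\rho}\Big)^{n-1},
\qquad \ell=\min\Big\{n,\,1+\log\frac1\rho\Big\}.
\]
\end{theorem}

Thus $N(n,\rho)=n!\,2^{O(n)}$ for fixed $\rho$, and $N(n,\rho)=\Theta(\rho^{-(n-1)})$ for fixed $n$. Whenever $n/\rho\to\infty$, we have $\log N(n,\rho)\sim(n-1)\log(n/\rho)$. The theorem also gives a truncation bound that does not depend on the cone (Corollary~\ref{cor:error}). For $\rho$ near $1$ we find the exact value.

\begin{theorem}\label{thm:exact}
Every simplicial cone in $\R^n$ has a decomposition into $n!$ cones whose associated matrices are tridiagonal with least eigenvalue at least $2/(n^34^n)$. Moreover,
\[
N(n,\rho)=n!\qquad\text{for}\quad 1-\frac{2}{n^34^n}\le\rho<1 .
\]
\end{theorem}

In particular, no decomposition into $(n-1)!$ cones can have a uniform rate. As for the second issue, factorial growth persists when no rate is prescribed. Let $\Fib_k$ be the Fibonacci numbers, with $\Fib_1=\Fib_2=1$.

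\begin{theorem}\label{thm:fib}
We have $N(n)\ge n!/\Fib_{n+1}$.
\end{theorem}

All our lower bounds remain valid if \eqref{eq:decomp} is also taken modulo cones containing lines, as in the first method of \cite{FZ}. We do not determine $N(n)$ exactly, nor whether the factor $\ell$ can be removed. The pieces in Theorem~\ref{thm:main} need not be tridiagonal, and we have not tried to make $c_1$ small.

In Section~\ref{sec:first} we obtain the decomposition of Theorem~\ref{thm:exact} by a suitable choice of the free vector in the dual form of Schl\"afli's signed orthoscheme decomposition \cite[\S25]{Schlafli}; see \cite{Lotz} for a modern account of that decomposition. In Section~\ref{sec:second} we split each of the resulting cones into nearly orthogonal ones, which proves the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the lower bounds.

\section{First decomposition: a uniform rate}\label{sec:first}

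\subsection{Decomposition by partial fractions}
We use the standard correspondence between cones and rational functions (see \cite{BV}), with the sign flips of Lawrence \cite{Lawrence}. For nonzero vectors $v_1,\dots,v_n$, let $\Lambda(v_1,\dots,v_n)$ be the rational function
\[
x\longmapsto\frac{\det(v_1,\dots,v_n)}{(v_1\cdot x)\cdots(v_n\cdot x)} .
\]
It is alternating, and it is unchanged when a vector is multiplied by a nonzero scalar. Let $\mathbf t$ be a list of $n-p$ nonzero vectors. If $v_0,\dots,v_p$ are nonzero and lie in a $p$-dimensional subspace, then Cramer's rule gives
\begin{equation}\label{eq:cramer}
\sum_{i=0}^p(-1)^i\Lambda(v_0,\dots,\widehat{v_i},\dots,v_p,\mathbf t)=0 .
\end{equation}
If $v_1,\dots,v_p$ are independent, then the identity $\prod_j a_j^{-1}=\sum_i a_i^{-1}\prod_{j\ne i}(a_j-a_i)^{-1}$ gives
\begin{equation}\label{eq:lagrange}
\Lambda(v_1,\dots,v_p,\mathbf t)=\sum_{i=1}^p\pm\Lambda\big(v_i,(v_j-v_i)_{j\ne i},\mathbf t\big).
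\end{equation}

\begin{lemma}\label{lem:lift}
Let $B,B_1,\dots,B_N$ be bases with $\Lambda(B)=\sum_i\pm\Lambda(B_i)$, and let $B$ generate $C$. Then $C$ has a decomposition \eqref{eq:decomp} in which $C_i$ is generated by the vectors of $B_i$ up to sign. These signs do not affect $M_n(C_i)$.
\end{lemma}

\begin{proof}
Choose $x_0$ that has positive inner product with each vector of $B$ and is orthogonal to no vector of any $B_i$. Change signs in the $B_i$ so that all inner products with $x_0$ are positive. For complex $x$ with real part $x_0$, the integral of $\exp(-x\cdot y)$ over $y\in C_i$ is then $\pm\Lambda(B_i)(x)$, and likewise for $C$. So, for suitable $s_i$, the integrable function $([C]-\sum s_i[C_i])(y)\exp(-x_0\cdot y)$ has Fourier transform zero. Hence $[C]-\sum s_i[C_i]$ vanishes on the open chambers of the arrangement of all facet hyperplanes. It is constant on each remaining cell, which gives \eqref{eq:decomp}.
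\end{proof}

\subsection{Solid angle decomposition into tridiagonal cones}
Let $C$ have generators $w_1,\dots,w_n$. For $\pi\in S_n$, let $U^\pi(C)=(u_1^\pi,\dots,u_n^\pi)$ be the orthonormal frame obtained from $w_{\pi(1)},\dots,w_{\pi(n)}$ by Gram--Schmidt.

\begin{proposition}\label{prop:flag}
Suppose that $z\cdot u_k^\pi\ne0$ for all $\pi$ and $k$, and put $y_k^\pi=u_k^\pi/(z\cdot u_k^\pi)$. Then
\[
\Lambda(w_1,\dots,w_n)=\sum_{\pi\in S_n}\pm\Lambda(y_1^\pi,\ y_1^\pi-y_2^\pi,\ \dots,\ y_{n-1}^\pi-y_n^\pi).
\]
\end{proposition}

\begin{proof}
Put $v_0=z$ and $F_k=\operatorname{span}(w_{\pi(1)},\dots,w_{\pi(k)})$. We expand in $n$ stages. Before stage $k$ there is one term for each choice of $\pi(1),\dots,\pi(k-1)$. It consists of vectors $v_i\in F_i\setminus F_{i-1}$ for $1\le i<k$ and, for each unused index $j$, a vector $w_j'\in(F_{k-1}+\R w_j)\setminus F_{k-1}$ orthogonal to $v_0,\dots,v_{k-2}$.

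If $w_j'\cdot v_{k-1}=0$, then $w_j'$ is orthogonal to $F_{k-1}$ and to $z$. It is then a multiple of a Gram--Schmidt vector orthogonal to $z$, which is excluded. So we may rescale to make $w_j'\cdot v_{k-1}=1$ for every unused $j$, and apply \eqref{eq:lagrange} to these vectors. In the term indexed by $i$, set $\pi(k)=i$ and $v_k=w_i'$. The differences $w_j'-w_i'$ have the properties required for the next stage.

At the end, $v_1$ is parallel to $y_1^\pi$. For $k\ge2$, the vector $v_k\in F_k$ is orthogonal to $F_{k-2}$ and to $z$, so it is parallel to $y_{k-1}^\pi-y_k^\pi$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:exact}]
The vector $u_k^\pi$ depends only on $\pi(k)$ and the set $\pi([k-1])$, so there are at most $n2^{n-1}$ distinct such vectors $u$. Following Bang \cite{Bang}, choose signs so that $z=\sum_u\pm u$ is as long as possible. Changing one sign cannot lengthen $z$, so $|z\cdot u|\ge1$ for every $u$. Also $\|z\|\le n2^{n-1}$.

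Apply Proposition~\ref{prop:flag} and Lemma~\ref{lem:lift}. Fix $\pi$ and drop it from the notation. Up to sign, the generators of the corresponding piece are $v_k=y_k-y_{k-1}$, with $y_0=0$. They satisfy $\|v_k\|^2\le2$, and their dual basis is $p_k=\sum_{j\ge k}(z\cdot u_j)u_j$. The Gram matrix $G$ of the normalized generators is tridiagonal, and
\[
\operatorname{tr}G^{-1}=\sum_k\|v_k\|^2\|p_k\|^2\le 2n\|z\|^2\le n^34^n/2 .
\]
Because $G$ is tridiagonal, the associated matrix is conjugate to $G$ by a diagonal sign matrix. Its least eigenvalue is therefore at least $2/(n^34^n)$.
\end{proof}

The second assertion of Theorem~\ref{thm:exact} will follow from Proposition~\ref{prop:lower}.

\section{Second decomposition: a prescribed rate}\label{sec:second}

We now decompose a single term of Proposition~\ref{prop:flag}.

\begin{theorem}\label{thm:split}
Let $u_1,\dots,u_n$ be orthonormal, let $z=(z_1,\dots,z_n)$ have positive entries, and put $y_k=u_k/z_k$ and $d_k=y_k-y_{k+1}$. For $0<\rho<1$ there is an identity $\Lambda(y_1,d_1,\dots,d_{n-1})=\sum_{i=1}^N\pm\Lambda(B_i)$ in which each $B_i$ is a basis generating a cone of rate at most $\rho$, and
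\begin{equation}\label{eq:count}
N\le\Big(\frac{2^{15}}\rho\Big)^{n-1}\prod_{k=1}^n\exp\Big(4+\frac{z_k^2}4\Big)\Big(1+\frac1{z_k}\Big)^{3/4}.
\end{equation}
\end{theorem}

The idea is to attach one vector to each end of the path $d_1,\dots,d_{n-1}$, the two being nearly orthogonal. Relation \eqref{eq:cramer} exchanges one of these vectors for the other, and each of its remaining terms consists of two shorter paths with nearly orthogonal spans. Similar systems of vectors occur as Napier cycles \cite{ImHof} and in dissections of orthoschemes \cite{Debrunner}. The difficulty is to keep the errors from accumulating over as many as $n-1$ levels of recursion, while paying on average only a factor $O(1/\rho)$ for each split.

\subsection{Splitting a tridiagonal cone}
For an interval $I\subseteq[n]$, put
\[
m_I=\sum_{k\in I}z_k^2,\qquad y_I=\frac1{m_I}\sum_{k\in I}z_k^2y_k,\qquad D_I=\operatorname{span}\{d_k: k,k+1\in I\}.
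\]
For subintervals $J\subseteq I$ we have $y_J\cdot y_I=1/m_I$ and $y_J-y_I\in D_I$. In particular $y_I\perp D_I$. Given a unit vector $q\perp D_I$ and a parameter $0\le\sigma\le\sqrt{m_I}$, define
\[
v_I^-(q,\sigma)=q+\sigma\,(y_{\min I}-y_I),\qquad
v_I^+(q,\sigma)=\sigma q+m_I\,(y_{\max I}-y_I).
\]
A \emph{block} on $I$ with \emph{axis} $q$ is a list consisting of the vectors $d_k$ with $k,k+1\in I$ and one \emph{head}. The head is either $v_I^-(q,\sigma)$, or $v_I^+(q,\sigma)$ with $\sigma>0$. A block is a basis of $\R q\oplus D_I$. The list $(y_1,d_1,\dots,d_{n-1})$ is a block on $[n]$ up to scaling, since $v_{[n]}^-(\|z\|y_{[n]},\|z\|)=\|z\|y_1$.

Suppose that $I$ is cut into nonempty intervals $L$ and $R$, with $L$ on the left, and that $\sigma,\sigma'\in[0,\sqrt{m_I}]$. Set
\begin{gather*}
\kappa=\Big(\frac1{m_L}-\frac1{m_I}\Big)^{1/2},\qquad h=\frac{y_L-y_I}\kappa,\qquad \theta=\arctan\kappa\sigma,\qquad\theta'=\arctan\kappa\sigma',\\
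q_L=\cos\theta\,q+\sin\theta\,h,\qquad q_R=\sin\theta'\,q-\cos\theta'\,h,\\
\sigma_L=\sigma\cos\theta,\qquad\sigma_R=\frac{m_R}{m_I\,\kappa\cos\theta'} .
\end{gather*}

\begin{lemma}\label{lem:children}
The vectors $q,h$ are orthonormal, and
\[
\R q\oplus D_I=\operatorname{span}(q_L,q_R)\oplus D_L\oplus D_R
\]
is an orthogonal sum. The vectors $v_I^-(q,\sigma)$ and $v_I^+(q,\sigma')$ are positive multiples of $v_L^-(q_L,\sigma_L)$ and $v_R^+(q_R,\sigma_R)$, respectively. Moreover,
\begin{equation}\label{eq:params}
\sigma_L\le\min\{\sigma,\sqrt{m_L}\},\qquad 0<\sigma_R\le\min\{\sqrt{m_R},\ \sigma'+\sqrt{m_L}\}.
\end{equation}
\end{lemma}

\begin{proof}
The inner products above show that $h$ is a unit vector of $D_I$ orthogonal to $D_L$ and $D_R$. The latter two spaces are orthogonal. Since $\cos(\theta-\theta')>0$, the vectors $q_L,q_R$ span the plane of $q,h$. From $m_Ly_L+m_Ry_R=m_Iy_I$ we get $m_I(y_R-y_I)=-h/\kappa$. Therefore
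\begin{align*}
v_I^-(q,\sigma)&=q+\kappa\sigma h+\sigma(y_{\min L}-y_L)=v_L^-(q_L,\sigma_L)/\cos\theta,\\
v_I^+(q,\sigma')&=\sigma'q-h/\kappa+m_I(y_{\max R}-y_R)=(m_I/m_R)\,v_R^+(q_R,\sigma_R).
\end{align*}
Finally,
\[
\sigma_L^2=\frac{\sigma^2}{1+\kappa^2\sigma^2},\qquad\sigma_R^2=\frac{m_Lm_R}{m_I}+\Big(\frac{m_R\,\sigma'}{m_I}\Big)^2 .
\]
These expressions increase with $\sigma$ and $\sigma'$, and they equal $m_L$ and $m_R$ when $\sigma=\sigma'=\sqrt{m_I}$. All of \eqref{eq:params} follows.
\end{proof}

We can now describe the construction. Define
\[
P_I(\sigma)=\sigma+\log\Big(1+\frac{\min\{\sigma,1\}}{z_{\min I}}\Big),\qquad \tau_I=2^{-10}\rho\,\min\{1,m_I^{1/4}\}.
\]
The function $P_I$ is continuous and strictly increasing, with $P_I(0)=0$. Consider a term $\pm\Lambda(\cdots)$ whose vectors form blocks on the intervals of a partition of $[n]$. Choose a block with $|I|\ge2$, axis $q$ and parameter $\sigma_0$. Define $\sigma_j$ by
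\[
P_I(\sigma_j)=\max\{P_I(\sigma_0)-j\tau_I,\ 0\}.
\]
Let $g_j=v_I^{\pm}(q,\sigma_j)$, where the superscripts alternate and $g_0$ is the given head. Stop at the first index $p$ at which the superscript is $+$ and $\sigma_p=0$.

For $j=0,\dots,p-1$, apply \eqref{eq:cramer} to $g_j$, $g_{j+1}$ and the $d_k$ of the block. These are $|I|+1$ nonzero vectors in $\R q\oplus D_I$. The relation replaces the head $g_j$ by $g_{j+1}$, at the cost of one term for each omitted $d_k$. In such a term the block has been replaced by two blocks, on $L=[\min I,k]$ and $R=[k+1,\max I]$. This is Lemma~\ref{lem:children}, with $\{\sigma,\sigma'\}=\{\sigma_j,\sigma_{j+1}\}$. The last term, with head $g_p$, is zero because $g_p\in D_I$.

Repeat until all intervals are singletons. Each final term comes with a binary tree of intervals $I$ and their axes $q_I$. Its basis is, up to scaling, the list of leaf axes $q_1,\dots,q_n$.

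At each split, $\Delta=|\sigma-\sigma'|$ satisfies
\begin{equation}\label{eq:step}
\Delta\le2\tau_I\min\{1,\bar\sigma\},\qquad\text{where }\bar\sigma=\sigma+z_{\min I}.
\end{equation}
Indeed, $\Delta\le\tau_I$ always holds, which suffices if $\bar\sigma\ge1/2$. Otherwise $\sigma_j<1$, and the logarithmic term of $P_I$ gives $\Delta\le(\exp\tau_I-1)(\sigma_{j+1}+z_{\min I})\le2\tau_I\bar\sigma$.

\subsection{Eigenvalues of the resulting associated matrices}
We control the accumulated error with a weight that decreases with $m_I$. Put
\[
\psi(t)=\begin{cases}t^{1/4},&0<t\le1,\\ 2-t^{-1/2},&t\ge1,\end{cases}
\qquad\beta(t)=\rho\Big(1-\frac{\psi(t)}4\Big)\in\Big(\frac\rho2,\rho\Big).
\]
For $0<s<t$ we have
\[
\psi(t)-\psi(s)\ge\tfrac14\min\{1,t^{1/4}\}\min\{1,s^{-1/2}\}\,(1-s/t).
\]
When $t\le1$ or $s\ge1$, this follows from $1-x^a\ge a(1-x)$ for $a,x\in(0,1]$. When $s<1<t$, use in addition $(1-s)+(1-1/t)\ge1-s/t$. Since $1-m_L/m_I=\kappa^2m_L$, we obtain
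\begin{equation}\label{eq:slack}
\beta(m_L)-\beta(m_I)\ge64\,\tau_I\,\kappa^2\min\{m_L,\sqrt{m_L}\}.
\end{equation}

\begin{lemma}\label{lem:rate}
The basis of every final term generates a cone of rate at most $\rho$.
\end{lemma}

\begin{proof}
Let $A$ have zero diagonal and off-diagonal entries $|q_i\cdot q_j|$. It suffices to show that $x^TAx\le\rho\|x\|^2$ for $x\ge0$. For an interval $I$ of the tree put $X_I=\sum_{i\in I}x_i\,(q_i\cdot q_I)$.

Consider a split $I=L\cup R$, and let $i\in L$ and $j\in R$. Then $q_i\in\R q_L\oplus D_L$ and $q_j\in\R q_R\oplus D_R$. Lemma~\ref{lem:children} gives
\begin{gather*}
q_i\cdot q_I=\cos\theta\,(q_i\cdot q_L),\qquad q_j\cdot q_I=\sin\theta'\,(q_j\cdot q_R),\\
q_i\cdot q_j=\sin(\theta'-\theta)\,(q_i\cdot q_L)(q_j\cdot q_R).
\end{gather*}
By induction $q_i\cdot q_I\ge0$ whenever $i\in I$. With $\alpha=|\sin(\theta'-\theta)|$, it follows that
\[
X_I=\cos\theta\,X_L+\sin\theta'\,X_R\ge0,\qquad x^TAx=\sum_{\text{splits}}2\alpha X_LX_R .
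\]
We claim that at every split
\begin{equation}\label{eq:local}
2\alpha X_LX_R+\beta(m_I)X_I^2\le\beta(m_L)X_L^2+\beta(m_R)X_R^2 .
\end{equation}
Summing over the tree then gives $x^TAx\le\sum_i\beta(z_i^2)x_i^2\le\rho\|x\|^2$.

To prove \eqref{eq:local}, write $\beta=\beta(m_I)$ and $W=\sin\theta\,X_L-\cos\theta'\,X_R$. Then
\[
X_I^2+W^2=X_L^2+X_R^2+2\sin(\theta'-\theta)X_LX_R .
\]
So the left side of \eqref{eq:local} is at most $\beta X_L^2+\beta X_R^2+4\alpha X_LX_R-\beta W^2$. Now $\alpha=\kappa\Delta\cos\theta\cos\theta'$, whence
\begin{align*}
4\alpha X_LX_R-\beta W^2&=4\kappa\Delta\cos\theta\,X_L(\sin\theta\,X_L-W)-\beta W^2\\
&\le4\kappa^2\Delta\cos^2\theta\,(\sigma+\Delta/\beta)\,X_L^2 .
\end{align*}
We have $\Delta/\beta\le\bar\sigma$ by \eqref{eq:step}, and $\bar\sigma\cos\theta\le\sigma_L+z_{\min L}\le2\sqrt{m_L}$ by \eqref{eq:params}. Using \eqref{eq:step} again, the last coefficient of $X_L^2$ is at most
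\[
16\,\tau_I\kappa^2\min\{\bar\sigma\cos\theta,(\bar\sigma\cos\theta)^2\}\le64\,\tau_I\kappa^2\min\{\sqrt{m_L},m_L\}.
\]
Together with \eqref{eq:slack} and $\beta\le\beta(m_R)$, this proves \eqref{eq:local}.
\end{proof}

\subsection{The number of cones and the truncation error}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
It remains to count the final terms. At a split put $\mu_I=\min\{m_L,m_R\}^{1/2}$. By \eqref{eq:params}, $\sigma_L+\sigma_R\le\max\{\sigma,\sigma'\}+2\mu_I$. Since $\min L=\min I$ and $\sigma_L\le\sigma$, a split made at step $j$ satisfies
\[
P_L(\sigma_L)+P_R(\sigma_R)\le P_I(\sigma_j)+2\mu_I+\log(1+1/z_{\min R}).
\]
For $j<p$ we have $j\le\lceil P_I(\sigma_0)/\tau_I\rceil$, and so $P_I(\sigma_j)\le P_I(\sigma_0)-(j-1)\tau_I$. Hence
\[
\sum_{j<p}\exp\big(P_I(\sigma_j)/4\big)\le\frac5{\tau_I}\exp\big(P_I(\sigma_0)/4\big).
\]
Fix a binary tree of intervals with root $J$. By these two inequalities and induction on the tree, a block on $J$ with parameter $\sigma_0$ produces at most
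\begin{equation}\label{eq:tree}
\exp\big(P_J(\sigma_0)/4\big)\prod_{\text{splits}}\frac5{\tau_I}\exp(\mu_I/2)\,(1+1/z_{\min R})^{1/4}
\end{equation}
final terms with this tree.

Take $J=[n]$ and $\sigma_0=\|z\|$. There are at most $4^{n-1}$ trees. In each of them, every index $2,\dots,n$ occurs exactly once as $\min R$. Since $m_I\ge z_{\min R}^2$,
\[
1/\tau_I\le2^{10}\rho^{-1}(1+1/z_{\min R})^{1/2}.
\]
By induction, a subtree containing $k\ge1$ splits with $\mu_I\ge s$ has a root $J'$ with $m_{J'}\ge(k+1)s^2$. Consequently
\[
\sum_{\text{splits}}\mu_I\le\int_0^\infty\min\{n,\|z\|^2/s^2\}\,ds=2\sqrt n\,\|z\|.
\]
Substitute these bounds in \eqref{eq:tree}. Since $(\sqrt n+\frac14)\|z\|\le4n+\|z\|^2/4$, we obtain \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $z$ in Proposition~\ref{prop:flag} to be a standard Gaussian vector. Apply Theorem~\ref{thm:split} to each term, with $z_k=|z\cdot u_k^\pi|$ and $u_k=\pm u_k^\pi$. For fixed $\pi$, the numbers $z\cdot u_k^\pi$ are independent standard Gaussians. For such a variable $Z$,
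\[
\gamma=\mathbb E\big[\exp(4+Z^2/4)(1+1/|Z|)^{3/4}\big]<\infty .
\]
The sum of the bounds \eqref{eq:count} over $\pi$ has expectation $n!\,\gamma^n(2^{15}/\rho)^{n-1}$, so some admissible $z$ yields at most this many terms. Lemma~\ref{lem:lift} gives the result, with $c_1=2^{15}\gamma^2$.
\end{proof}

\begin{corollary}\label{cor:error}
Let $T_D$ be the sum of the terms of \eqref{eq:series} of total degree less than $D$. For $0<\rho<3/4$, every simplicial cone $C$ has a decomposition such that, for all $D\ge0$,
\[
\Big|\Om(C)-\sum_is_iT_D(C_i)\Big|\le n!\,(c_1/\rho)^{n-1}(4\rho/3)^D .
\]
In particular, with $\rho=3/8$, degree $\log_2(1/\varepsilon)+O(n\log n)$ gives error at most $\varepsilon$ for every $C$.
\end{corollary}

\begin{proof}
Let $A=I-M_n(C_i)$ and use $|\det V|\le1$. The absolute values of the omitted terms for $C_i$ sum to at most
\[
\pi^{-n/2}\int_{\R_+^n}e^{-\|x\|^2}\sum_{d\ge D}\frac{(x^TAx)^d}{d!}\,dx
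\le\Big(\frac{4\rho}3\Big)^D\pi^{-n/2}\int_{\R_+^n}e^{-\|x\|^2/4}\,dx=\Big(\frac{4\rho}3\Big)^D.\qedhere
\]
\end{proof}

\section{Lower bounds on the number of cones}\label{sec:lower}

In this section \eqref{eq:decomp} is only assumed modulo polyhedral cones that are lower-dimensional or contain a line.

\subsection{Flags and a family of thin cones}
A \emph{face span} of a simplicial cone $K$ is the span of some of its generators, and a \emph{flag} of $K$ is a maximal chain of face spans. For face spans $F\subset F'$, the \emph{minor} $K(F,F')$ is generated by the projections to $F^\perp$ of the generators in $F'\setminus F$. The Gram matrix of these projections is a Schur complement of a principal submatrix of the Gram matrix of $K$.

The next lemma is the conical version of Hadwiger's flag functionals \cite{Hadwiger}.

\begin{lemma}\label{lem:flags}
If \eqref{eq:decomp} holds, then every flag of $C$ is a flag of some $C_i$. Moreover, let $f$ be any function on orthonormal frames that is odd in each vector, and put $\Phi_f(K)=\sum_\pi f(U^\pi(K))$. Then $\Phi_f(C)=\sum_is_i\Phi_f(C_i)$.
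\end{lemma}

\begin{proof}
For an orthonormal frame $U=(u_1,\dots,u_n)$ and a polyhedral cone $K$, define
\[
\iota_U(K)=\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\lim_{t\to0^+}[K](\epsilon_1u_1+t\epsilon_2u_2+\dots+t^{n-1}\epsilon_nu_n).
\]
This is linear in $[K]$. It vanishes on lower-dimensional cones, since the points considered avoid any given hyperplane for small $t>0$. Put $K_u=(K+\R u)\cap u^\perp$ if $u\in K$, and $K_u=\emptyset$ otherwise. With $U'=(u_2,\dots,u_n)$,
\[
\iota_U(K)=\iota_{U'}(K_{u_1})-\iota_{U'}(K_{-u_1}).
\]
If $K$ contains $\R u_1$, the two terms cancel. If $K$ contains another line, both vanish by induction.

Now let $K$ be simplicial. At most one of $\pm u_1$ lies in $K$. For nonzero $u\in K$, the cone $K_u$ contains a line unless $u$ spans an extreme ray, in which case $K_u$ is the minor $K(\R u,\R^n)$. By induction, $\iota_U(K)=\epsilon_1\cdots\epsilon_n$ if $(\epsilon_1u_1,\dots,\epsilon_nu_n)$ is one of the frames $U^\pi(K)$, and $\iota_U(K)=0$ if there are no such signs. In particular $\Phi_f(K)=2^{-n}\sum_Uf(U)\iota_U(K)$, a finite sum. Both assertions now follow from $\iota_U(C)=\sum_is_i\iota_U(C_i)$.
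\end{proof}

Our test cones are built from moment curves. Fix $b\in[n]$ and put $m=\lceil n/b\rceil$. Write $\R^n=\R^{b_0}\oplus\dots\oplus\R^{b_{m-1}}$, with $b_j=b$ for $j<m-1$. Let $e_{1,j},\dots,e_{b_j,j}$ be the standard basis of $\R^{b_j}$, and put $\xi_{k,j}=e_{k,j}-e_{k-1,j}$, with $e_{0,j}=0$. For each \emph{color} $k\in[b]$, let $n_k$ be the number of $j$ with $k\le b_j$. For $\varepsilon>0$, let $C_{b,\varepsilon}$ be generated by the basis
\[
w_{k,i}=\sum_{j=0}^{n_k-1}(\varepsilon i)^j\,\xi_{k,j}\qquad(k\in[b],\ i\in[n_k]).
\]

Order the generators of each color, and let $F_j$ be spanned by the first $\min\{j,n_k\}$ generators of every color $k$. We call $F_0\subset\dots\subset F_m$ a \emph{balanced chain}. The number of balanced chains is $\prod_kn_k!\ge n!/b^n$. For $b=1$ they are exactly the flags.

As $\varepsilon\to0$, the divided difference of any $j+1$ generators of color $k$, with respect to the nodes $\varepsilon i$, tends to $\xi_{k,j}$. So for every balanced chain:
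\begin{enumerate}[\rm(A)]
\item $F_j$ tends to $E_j=\R^{b_0}\oplus\dots\oplus\R^{b_{j-1}}$;
\item suitable nonzero multiples of the generators of $C_{b,\varepsilon}(F_j,F_{j+1})$ tend to $\xi_{1,j},\dots,\xi_{b_j,j}$.
\end{enumerate}

\subsection{Decompositions into cones of bounded rate}
The dependence on $\rho$ comes from a functional that vanishes to high order at every orthant.

\begin{lemma}\label{lem:lie}
Let $b\ge1$, and let $\Xi\subset\R^b$ be generated by $\xi_k=e_k-e_{k-1}$ for $k\in[b]$, with $e_0=0$. There is a polynomial $f_b$ on frames of $\R^b$, odd in each vector, such that $|\Phi_{f_b}(\Xi)|=1$ and
\[
|\Phi_{f_b}(K)|\le16\,(128\rho)^{b-1}
\]
whenever $K$ has generators whose Gram matrix satisfies $\|G-I\|\le\rho\le1/4$.
\end{lemma}

\begin{proof}
Put $\xi_{b+1}=-e_b$ and $Q_k(u)=(u\cdot\xi_k)(u\cdot\xi_{k+1})(u\cdot e_k)$. Regard a word $Q_{k_1}\cdots Q_{k_b}$ as the function $\prod_iQ_{k_i}(u_i)$ of a frame. Let $f_b$ be the iterated commutator
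\[
f_b=[Q_1,[Q_2,\dots,[Q_{b-1},Q_b]\dots]].
\]
It is a signed sum of $2^{b-1}$ words. In each of them, $Q_k$ stands either before or after all of $Q_{k+1},\dots,Q_b$.

\emph{The value on $\Xi$.} Consider a word that is nonzero on $U^\pi(\Xi)$. Let $k<b$, and suppose that $\pi(i)=i$ and that $Q_i$ is in position $i$, for all $i<k$. The last frame vector is orthogonal to all generators but one, so $Q_k$ vanishes on it. Thus $Q_k$ is in position $k$. The factor $u\cdot e_k$ forces $\pi(k)\in\{k,k+1\}$. If $\pi(k)=k+1$, then $Q_{k+1}$ vanishes on all later frame vectors. So $\pi(k)=k$. Hence exactly one term survives, namely $\prod_kQ_k(e_k)=(-1)^b$.

\emph{An analytic bound.} Write the generator matrix as $V=O(I+H)^{1/2}$, where $O$ is orthogonal and $H=G-I$. Fix $O$, and let $H$ range over complex symmetric matrices with $\|H\|\le1/4$. Then $\|V\|\le5/4$. For $S\subsetneq[b]$, the Gram--Schmidt vectors $u(S,i)$ of the generators $i\notin S$, taken after those in $S$, are the normalized columns of
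\[
Y=V_{S^c}-V_SG_{SS}^{-1}G_{SS^c}.
\]
Here $\|G_{SS}^{-1}G_{SS^c}\|\le1/3$, and the Schur complement $Y^TY$ is within $1/3$ of the identity in norm. Normalize by the principal square roots of its diagonal entries. The vectors $u(S,i)$ are then holomorphic in $H$, and they form a matrix of norm at most $\frac54\sqrt{10/9}\sqrt{3/2}<2$. By Cauchy--Schwarz,
\[
\sum_{i\notin S}|Q_k(u(S,i))|\le2\,(2\sqrt2)^2=16 .
\]
Summing over $\pi(b),\dots,\pi(1)$ in turn, and then over the words, we see that $\Phi_{f_b}$ is a holomorphic function of $H$ bounded by $2^{b-1}16^b$.

\emph{The order of vanishing.} Suppose that $H$ is real and block diagonal for a partition of $[b]$ into two nonempty sets. Then $K$ is an orthogonal sum, and its frames are all the shuffles of the frames of the two summands. A Lie polynomial is orthogonal to the shuffle product of any two nonempty words \cite{Ree}. Hence $\Phi_{f_b}(K)=0$. So in each monomial of the Taylor series at $H=0$, the off-diagonal entries that occur form a connected graph on $[b]$, and the degree is at least $b-1$. The Schwarz lemma, applied along $\zeta H$ for $|\zeta|\le1/(4\rho)$, gives the bound $2^{b-1}16^b(4\rho)^{b-1}$.
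\end{proof}

\begin{proposition}\label{prop:lower}
We have $N(n,\rho)\ge n!$ for all $\rho<1$. If $\rho\le1/4$, $b\in[n]$ and $m=\lceil n/b\rceil$, then
\[
N(n,\rho)\ge\frac{n!}{2\,(128\,b)^n}\,\rho^{-(n-m)} .
\]
\end{proposition}

\begin{proof}
Decompose $C=C_{b,\varepsilon}$ into cones $C_i$ of rate at most $\rho$, where $\varepsilon$ is small in terms of $n$ and $\rho$. The Gram matrix of the unit generators of $C_i$ has spectrum in $[1-\rho,1+\rho]$. So each unit generator is at distance at least $\sqrt{1-\rho}$ from the span of the others. Two distinct face spans of $C_i$ of equal dimension therefore cannot both be close to $E_j$. By (A), at most one balanced chain consists of face spans of $C_i$. For $b=1$, Lemma~\ref{lem:flags} now gives $N\ge n!$.

Let $\rho\le1/4$ and fix a balanced chain. By (A), there is an orthogonal map $O$ that carries each $F_j$ to $E_j$ and tends to the identity as $\varepsilon\to0$. Define $f(U)=0$ unless every $F_j$ is spanned by an initial segment of $U$. In that case $OU$ is a concatenation of frames $U_j$ of the spaces $\R^{b_j}$, and we set $f(U)=\prod_jf_{b_j}(U_j)$. If all $F_j$ are face spans of $K$, then
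\[
\Phi_f(K)=\prod_{j=0}^{m-1}\Phi_{f_{b_j}}\big(O\,K(F_j,F_{j+1})\big).
\]
Otherwise $\Phi_f(K)=0$.

Negating a generator only changes the sign of these functionals. So (B) and Lemma~\ref{lem:lie} give $|\Phi_f(C)|\ge1/2$ for small $\varepsilon$. Principal submatrices and Schur complements keep their spectrum in $[1-\rho,1+\rho]$, so the same lemma gives
\[
|\Phi_f(C_i)|\le16^m(128\rho)^{n-m}\le128^n\rho^{n-m}.
\]
By Lemma~\ref{lem:flags}, the chain consists of face spans of at least $\frac12128^{-n}\rho^{-(n-m)}$ of the $C_i$. Different chains use different pieces, and there are at least $n!/b^n$ chains.
\end{proof}

This completes the proof of Theorem~\ref{thm:exact}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $c_0=2^{-18}$. For $\rho>1/4$ the claim is just $N(n,\rho)\ge n!$. Otherwise put $b=\lfloor\ell\rfloor$. Either $b=n$ and $m=1$, or $b\ge\log(1/\rho)$ and $m-1\le(n-1)/b$. In both cases $\rho^{m-1}\ge4^{-(n-1)}$. Also $256\,b\le512^{n-1}$. Proposition~\ref{prop:lower} therefore gives $N(n,\rho)\ge n!\,(c_0/(b\rho))^{n-1}$, as well as $N(n,\rho)\ge n!$.
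\end{proof}

\subsection{Decompositions into cones with positive definite associated matrices}
A cone of rate close to $1$ can share many flags with $C$, and we must bound their number. Call a family of vectors \emph{dominant} if
\[
\|v_i\|^2>\sum_{j\ne i}|v_i\cdot v_j|\qquad\text{for every }i.
\]
Let $A=I-M_n(K)$. If $r(K)<1$, then $x=\sum_{k\ge0}A^k\mathbf 1$ is positive and satisfies $Ax<x$. Giving the generators the lengths $x_i$ makes them dominant. Conversely, a dominant family has rate less than $1$, by the same inequality $Ax<x$.

Dominance is preserved by sign changes and by passing to subfamilies. It is also preserved by passing to minors, because Gaussian elimination preserves strict diagonal dominance. Finally, three vectors of a dominant family cannot have all their pairwise cosines at least $1/2$ in absolute value, since the shortest would violate the definition.

Let $w_1,\dots,w_n$ be the generators of $C_{1,\varepsilon}$. Write $F_S=\operatorname{span}(w_i:i\in S)$, and abbreviate $S\cup\{i\}$ to $Si$.

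\begin{lemma}\label{lem:forbidden}
Let $\varepsilon$ be small in terms of $n$. Let $K$ be any simplicial cone with $r(K)<1$, and let $\mathcal L$ be the family of sets $S$ for which $F_S$ is a face span of $K$. Then $\mathcal L$ contains neither of the following configurations, where the indices are distinct and lie outside $S$:
\[
\text{\rm(i)}\ \ S,\ Si,\ Sj,\ Sk;\qquad\qquad\text{\rm(ii)}\ \ S,\ Si,\ Sj,\ Sii',\ Sjj'.
\]
\end{lemma}

\begin{proof}
Otherwise one fixed configuration occurs along a sequence $\varepsilon\to0$, with $K$ depending on $\varepsilon$. Choose dominant generators of $K$ and project those outside $F_S$ to $F_S^\perp$. Let $e,e'$ be the standard basis vectors numbered $|S|+1$ and $|S|+2$. By (A), for $S'\supset S$ the space $F_{S'}\cap F_S^\perp$ tends to $\R e$ if $|S'|=|S|+1$, and to $\operatorname{span}(e,e')$ if $|S'|=|S|+2$.

In case (i), three projected generators have directions tending to $\R e$. This contradicts dominance.

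In case (ii) we obtain four distinct projected generators $v_1,\dots,v_4$. The vectors $v_1$ and $v_2$ span the lines given by $Si$ and $Sj$. The pairs $v_1,v_3$ and $v_2,v_4$ span the planes given by $Sii'$ and $Sjj'$. Write $\hat v=v/\|v\|$, and choose signs so that $\hat v_1\to e$ and $\hat v_2\to-e$. The Euclidean norm of a row of a matrix is at most the spectral norm, so
\[
(\hat v_1\cdot\hat v_2)^2+(\hat v_1\cdot\hat v_3)^2+(\hat v_1\cdot\hat v_4)^2<1 .
\]
Hence the directions of $v_3$ and $v_4$ tend to $\R e'$.

Put $v=v_1+v_2$. Since $v_1\cdot v_2<0$, dominance gives
\[
v\cdot v_a>|v_a\cdot v_3|+|v_a\cdot v_4|\ge0\qquad(a=1,2).
\]
Adding these inequalities gives the dominance condition for $v$ in the family $v,v_3,v_4$. The conditions for $v_3$ and $v_4$ follow from the triangle inequality. Moreover, $\hat v$ has positive inner product with both $\hat v_1$ and $\hat v_2$, so $\hat v\cdot e\to0$. As $v\in F_{Sij}\cap F_S^\perp$, its direction also tends to $\R e'$. We again have three nearly parallel vectors in a dominant family, a contradiction.
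\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
By Lemma~\ref{lem:flags}, it suffices to show that a cone $K$ as in Lemma~\ref{lem:forbidden} shares at most $\Fib_{n+1}$ flags with $C_{1,\varepsilon}$. Call $Si\in\mathcal L$, with $i\notin S$, a \emph{successor} of $S\in\mathcal L$. We show by induction on $d=n-|S|$ that at most $\Fib_{d+1}$ chains of successors lead from $S$ to $[n]$.

This is clear for $d\le1$. By (i), $S$ has at most two successors, and we may assume that it has two, $Si$ and $Sj$. Suppose that they have successors $Sii'$ and $Sjj'$, both different from $Sij$. By (ii), $i'=j'$. But $\mathcal L$ is closed under intersection, so then $Si'\in\mathcal L$, contrary to (i). Thus one of $Si,Sj$ has no successor other than $Sij$. The number of chains is therefore at most $\Fib_d+\Fib_{d-1}=\Fib_{d+1}$.
\end{proof}

\begin{remark}
Counting the flags shared by a single piece cannot give more. For any basis $w_1,\dots,w_n$, let $v_k$ be the component of $w_k$ orthogonal to $w_1,\dots,w_{k-2}$. The $v_k$ have a tridiagonal Gram matrix, so their cone has rate less than $1$. It shares with the cone of the $w_k$ the $\Fib_{n+1}$ flags indexed by products of disjoint adjacent transpositions. Whether $N(n)=(n-1)!$ for $n\ge4$ is left open.
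\end{remark}

\end{document}
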